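\documentclass[reqno]{amsproc}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\re}{Re}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\tbb}{\mathbb T}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\sph}{\widehat{\mathbb C}}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\bb}{\mathcal B}
\newcommand*{\ee}{\mathcal E}
\newcommand*{\oo}{\mathcal O}
\newcommand*{\pp}{\mathcal P}
\newcommand*{\rr}{\mathcal R}
\newcommand*{\sti}{\mathcal S}
\newcommand*{\ogr}{\boldsymbol B(\mathcal H)}
\newcommand*{\dz}[1]{\mathcal D(#1)}
\newcommand*{\dzn}[1]{\mathcal D^\infty(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
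\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\D}{\,\mathrm d}
\newcommand*{\E}{\mathrm e}
\newcommand*{\I}{\mathrm i}

\begin{document}
\title[Lambert's Theorem for Unbounded Operators]
{Lambert's Theorem for Unbounded Operators: \\ The Half-Plane Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Lambert's theorem, a bounded operator is subnormal exactly when it generates Stieltjes moment sequences. For closed operators this is known to fail. It is proved here that the failure leaves a large trace in the spectrum. If a closed operator generates Stieltjes moment sequences and is not subnormal, then there is a constant $c$ such that its spectrum contains an arc of length $\pi r-c$ on every large circle $|z|=r$. No assumption is made on quasi-analytic vectors, on determinacy or on the growth of the resolvent. The bound is optimal: each closed set containing the origin and a half-plane is the spectrum of a non-hyponormal operator generating Stieltjes moment sequences. In particular, Lambert's theorem holds for all closed operators whose spectrum has empty interior, and the sets on which it holds are determined completely among convex sets, cones and subsets of half-planes.
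\end{abstract}
\maketitle

\section{PRELIMINARIES}

\subsection{Introduction}
Following \cite{JJS}, we say that an operator $S$ in a complex Hilbert space $\hh$ {\em generates Stieltjes moment sequences} when $\dzn{S}=\bigcap_n\dz{S^n}$ is dense and, for each $x\in\dzn{S}$, the numbers $\|S^nx\|^2$, $n\Ge0$, are the moments of a positive measure on $[0,\infty)$. Lambert \cite{Lam}, simplifying a criterion of Embry \cite{Emb}, proved that for bounded operators this property is equivalent to subnormality. How much of this survives for unbounded operators is one of the basic questions about unbounded subnormality.

Stochel and Szafraniec extended Lambert's theorem to operators having sufficiently many analytic vectors \cite[Theorem 7]{SS}. For weighted shifts on directed trees, quasi-analytic vectors suffice \cite{BJJS1}, and for composition operators over discrete spaces so does determinacy of suitable moment sequences \cite{BJJS2}. In the opposite direction, Jab{\l}o\'nski, Jung and Stochel \cite{JJS} found a closed operator which generates Stieltjes moment sequences and is not even hyponormal. With Budzy\'nski, they later produced such operators over very simple locally finite graphs, and identified a branching graph which carries none \cite{BJJS3,BJJS4}. The positive results known to us thus either concern special classes of operators or assume that the underlying moment problems are determinate.

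We show that the shape of the spectrum alone can restore Lambert's theorem, and we find the threshold. Given a closed set $K\subseteq\cbb$ and $r>0$, let $\ell_K(r)$ be the length of the longest arc of the circle $|z|=r$ contained in $K$ (zero if there is no such arc). Call $K$ {\em narrow} if
\begin{align}\label{narrow}
\liminf_{r\to\infty}\,\big(\ell_K(r)-\pi r\big)=-\infty .
\end{align}
For a half-plane, the difference $\ell_K(r)-\pi r$ has a finite limit.

\begin{thm*}
{\em (a)} A closed operator with narrow spectrum is subnormal if and only if it generates Stieltjes moment sequences.

{\em (b)} Every closed set containing the origin and a half-plane is the spectrum of a closed non-hyponormal operator which generates Stieltjes moment sequences.
\end{thm*}

Part (a) is Theorem \ref{main} and part (b) is Theorem \ref{sharp}. Together they show that \eqref{narrow} is the exact restriction on the arcs in the spectrum under which Lambert's theorem is valid (Corollary \ref{exact}). They also give a full answer for convex sets, cones and subsets of half-planes (Corollary \ref{class}). For example, a generator of a $C_0$-semigroup which generates Stieltjes moment sequences is subnormal unless its spectrum contains the origin and a whole left half-plane. Condition \eqref{narrow} involves only a sequence of circles, however sparse, and the resolvent may be arbitrarily large on them. An operator with narrow spectrum may have no quasi-analytic vector other than zero (Remark \ref{noqa}).

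The proof of (a) does not use determinacy. In Section \ref{calc} the moment condition is turned into a holomorphic functional calculus in two variables on a compact set $X$. Subnormality amounts to this calculus being positive and concentrated on the diagonal. In Section \ref{peak} we attach explicit peak functions to triples of points of the resolvent set lying on one circle. They show that $X$ consists of the diagonal and two pieces at infinity. Laplace's method gives positivity on the diagonal (Section \ref{diag}), and Liouville's theorem removes the pieces at infinity (Section \ref{infty}). Part (b) and the applications occupy Section \ref{appl}.

Several tools are borrowed. Hereditary functional calculus is used as in Agler's work \cite{Ag}. Lemma \ref{power} adapts Quillen's idea of multiplying a positive function into a sum of hermitian squares \cite{Qui,CD}; the route to it through the Archimedean Positivstellensatz is that of Putinar and Scheiderer \cite{PS}. Proposition \ref{oka} follows the usual construction of the several-variable holomorphic calculus by Oka's extension principle.

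\subsection{Notation and terminology}
We write $\rbb_+=[0,\infty)$, $\tbb$ for the unit circle and $\sph$ for the Riemann sphere. The algebra of bounded operators on $\hh$ is $\ogr$. The domain, the spectrum and the resolvent set of a closed operator $S$ are $\dz{S}$, $\sigma(S)$ and $\rho(S)$. A densely defined operator $S$ is {\em subnormal} if it has a normal extension in a possibly larger Hilbert space. It is {\em hyponormal} if $\dz{S}\subseteq\dz{S^*}$ and $\|S^*x\|\Le\|Sx\|$ on $\dz{S}$. Subnormal operators are hyponormal.

Recall the Stieltjes theorem: $\{\gamma_n\}_{n=0}^\infty$ is a Stieltjes moment sequence if and only if the Hankel matrices $[\gamma_{i+j}]$ and $[\gamma_{i+j+1}]$ are positive semidefinite. The next lemma collects three elementary facts.

\begin{lem}\label{elem}
Let $S$ be closed and densely defined, $\lambda_0\in\rho(S)$ and $R=(S-\lambda_0)^{-1}$.
\begin{enumerate}
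\item[(i)] $\dzn{S}$ is dense.
\item[(ii)] If $R$ is subnormal, then so is $S$.
\item[(iii)] If $\lambda_0=0$ and $S$ generates Stieltjes moment sequences, then $S$ is subnormal.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The range of $R$ is dense. Given $x_0\in\hh$ and $\varepsilon>0$, choose successively $x_{n+1}$ with $\|Rx_{n+1}-x_n\|\Le\varepsilon2^{-n-1}(1+\|R\|)^{-n}$. The limits $y_k=\lim_nR^{n-k}x_n$ exist, $y_0=R^ky_k$ for all $k$, and $\|y_0-x_0\|\Le\varepsilon$.

(ii) Let $N$ be a bounded normal extension of $R$. The closure of its range reduces $N$ and contains $\hh$, so we may assume that $N$ is injective. Then $\lambda_0+N^{-1}$ is a normal extension of $S$.

(iii) For $x\in\dzn{S}$ and $i,j\Le n$ we have $\|R^{i+j}x\|=\|S^{(n-i)+(n-j)}R^{2n}x\|$. Hence $[\|R^{i+j}x\|^2]$ is positive semidefinite for these $x$, and by continuity for all $x\in\hh$. Applying this to $Rx$ as well, we see that $R$ generates Stieltjes moment sequences. Now use Lambert's theorem and (ii).
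\end{proof}

\section{A FUNCTIONAL CALCULUS BUILT FROM MOMENTS}\label{calc}

\subsection{The Stieltjes cone}
Throughout Section \ref{calc}, $S$ is a closed operator which generates Stieltjes moment sequences, and $\lambda_0\in\rho(S)$. Set
\begin{align*}
\varSigma=\sigma(S)\cup\{\infty\},\qquad u(z)=(z-\lambda_0)^{-1},\qquad R=(S-\lambda_0)^{-1}.
\end{align*}
Let $\rr$ be the algebra of rational functions without poles in $\varSigma$. Its members are the quotients of polynomials in $u$ whose denominators do not vanish on $\varSigma$. For $f\in\rr$ the operator $f(S)$ is bounded, leaves $\dzn{S}$ invariant and has spectrum in $f(\varSigma)$.

A function of $(z,w)\in\sph^2$ will be called {\em holomorphic} if it is holomorphic in $z$ and $\bar w$. Put
\begin{align*}
[f,g](z,w)=f(z)\overline{g(w)},\qquad [f]=[f,f],\qquad b^*(z,w)=\overline{b(w,z)}.
\end{align*}
The linear span $\bb$ of $\{[f,g]\colon f,g\in\rr\}$ is a commutative $*$-algebra, isomorphic to $\rr\otimes\overline{\rr}$. It acts on $\ogr$ by
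\begin{align*}
[f,g]\cdot Y=g(S)^*\,Y\,f(S),\qquad Y\in\ogr .
\end{align*}
Let $\varDelta=\{(z,z)\colon z\in\varSigma\}$ and $\|b\|_\varDelta=\max_\varDelta|b|$.

Suppose $p$ is a polynomial of degree $d$ which is nonnegative on $\rbb_+$, and $f,g\in u^d\rr$. Write $\tilde p(z,w)=p(z\bar w)$. Then $\tilde p\,[f,g]$ belongs to $\bb$; we call such functions {\em elementary}. Define
\begin{align*}
\sti&=\{\text{finite sums of elementary functions of the form }\tilde p\,[f]\},\\
\ee&=\{\text{elementary functions }\tilde p\,[f,g]\text{ with }\|\tilde p\,[f]\|_\varDelta\Le1\text{ and }\|\tilde p\,[g]\|_\varDelta\Le1\},\\
\pp&=\{Y\in\ogr\colon a\cdot Y\Ge0\text{ for all }a\in\sti\}.
\end{align*}
Both $\sti$ and $\ee$ contain $1$ and are closed under multiplication. In particular, $\sti\cdot\pp\subseteq\pp$. The moment condition enters the proof only through the relation
\begin{align*}
I\in\pp .
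\end{align*}
To check it, take $x\in\dzn{S}$ and a representing measure $\mu$ of $\{\|S^nf(S)x\|^2\}_{n=0}^\infty$. Then $\is{(\tilde p\,[f]\cdot I)x}{x}=\int p\D\mu\Ge0$, and $\dzn{S}$ is dense.

If $Y\in\pp$, $f=u^df_1$ and $g=u^dg_1$, then $\tilde p\,[f,g]\cdot Y=g_1(S)^*Zf_1(S)$ with $Z=\tilde p\,[u^d]\cdot Y\Ge0$. Therefore
\begin{align}\label{cs}
\|\tilde p\,[f,g]\cdot Y\|^2\Le\|\tilde p\,[f]\cdot Y\|\,\|\tilde p\,[g]\cdot Y\|,\qquad Y\in\pp .
\end{align}

We shall use the Archimedean Positivstellensatz in the following form (see \cite{Kri} and \cite[Theorem 5.4.4]{Mar}). {\em Let $\mathcal A$ be a commutative unital real algebra. Let $\mathcal T\subseteq\mathcal A$ contain $\rbb_+$ and be closed under sums and products, and suppose that for each $b\in\mathcal A$ there is an integer $n$ with $n-b\in\mathcal T$. If $\chi(b)>0$ for every unital homomorphism $\chi\colon\mathcal A\to\rbb$ which is nonnegative on $\mathcal T$, then $b\in\mathcal T$.}

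\begin{lem}\label{power}
For any $\phi_1,\ldots,\phi_k\in\ee$ and $\theta\in(0,1)$ there is $C$ such that
\begin{align*}
\theta^{|\alpha|}\,\|\phi_1^{\alpha_1}\cdots\phi_k^{\alpha_k}\cdot Y\|\Le C\|Y\|,\qquad \alpha\in\zbb_+^k,\ Y\in\pp .
\end{align*}
\end{lem}
\begin{proof}
By \eqref{cs}, it is enough to prove that $\|a^\alpha\cdot Y\|\Le C\|Y\|$ whenever $a_1,\ldots,a_k\in\sti$ and $\|a_j\|_\varDelta<1$.

The real algebra $\mathcal A=\{b\in\bb\colon b=b^*\}$ is spanned by the functions $[f]$, $f\in\rr$. Let $\mathcal T$ be generated, under sums and products, by these functions and by the functions $1-[h]$ with $h\in\rr$ and $\max_\varSigma|h|<1$. Then $\mathcal T$ satisfies the assumptions above. A unital homomorphism $\chi\colon\mathcal A\to\rbb$ extends to a $*$-homomorphism of $\bb$. The number $\chi([u,1])$ lies in $u(\varSigma)$, because $u-t$ is invertible in $\rr$ for $t\notin u(\varSigma)$. It follows that $\chi$ is the evaluation at a point of $\varDelta$. Thus $1-a_j\in\mathcal T$ for all $j$.

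Consequently, there are $h_1,\ldots,h_m\in\rr$, not necessarily distinct, such that $\max_\varSigma|h_i|<1$ and each $1-a_j$ is a finite sum of terms $[f]\prod_{i\in J}(1-[h_i])$ with $J\subseteq\{1,\ldots,m\}$. The spectral radius of $h_i(S)$ is less than $1$. So $\mathsf V_iY=\sum_{n\Ge0}[h_i]^n\cdot Y$ defines a bounded positive map of $\ogr$, which inverts the action of $1-[h_i]$. Put $\mathsf V=\mathsf V_1\cdots\mathsf V_m$. For $Y\Ge0$ we then have
\begin{align*}
Y\Le\mathsf VY\quad\text{and}\quad\mathsf V(a_j\cdot Y)\Le\mathsf VY .
\end{align*}
If $Y\in\pp$, then all the operators $a^\alpha\cdot Y$ are positive, so the second inequality can be iterated. This yields $0\Le a^\alpha\cdot Y\Le\mathsf V(a^\alpha\cdot Y)\Le\mathsf VY$, and we take $C=\|\mathsf V\|$.
\end{proof}

\subsection{The hull}
Define the compact set
\begin{align*}
X=\{(z,w)\in\varSigma^2\colon|\phi(z,w)|\Le1\text{ for all }\phi\in\ee\}.
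\end{align*}
It contains $\varDelta$ and is invariant under $(z,w)\mapsto(w,z)$. Let $\oo(X)$ be the algebra of germs of holomorphic functions on neighbourhoods of $X$.

We need two standard consequences of Cartan's Theorem B \cite[Chapter VII]{Hor}. {\em Let $Z\subseteq\cbb^k$ be a smooth algebraic variety and $\mathbb D^k$ the open unit polydisc. Then the restriction map $\oo(\mathbb D^k)\to\oo(Z\cap\mathbb D^k)$ is onto, and its kernel is the ideal generated by the polynomials vanishing on $Z$.}

\begin{pro}\label{oka}
Each $\beta\in\oo(X)$ is the uniform limit, on some neighbourhood of $X$, of a sequence $\{b_n\}\subseteq\bb$. For $Y\in\pp$, the norm limit $\beta\cdot Y:=\lim_nb_n\cdot Y$ exists and does not depend on the sequence. For every open set $W\supseteq X$ there is a constant $C_W$ such that
\begin{align}\label{est}
\|\beta\cdot Y\|\Le C_W\|Y\|\sup_W|\beta|,\qquad\beta\in\oo(W),\ Y\in\pp .
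\end{align}
\end{pro}
\begin{proof}
Fix $W$ and put $\ee_0=\bigcup_{0<\theta<1}\theta\ee$. Each point $(z,w)\notin X$ has a neighbourhood on which $1<|\phi|\Le\infty$ for some $\phi\in\ee_0$. For points of $\varSigma^2$ this follows from the definition of $X$. If $z\notin\varSigma$, take $\phi=\varepsilon[(\cdot-z)^{-1},1]$ with $\varepsilon>0$ small, and similarly if $w\notin\varSigma$. Select finitely many such $\phi$ whose neighbourhoods cover $\sph^2\setminus W$.

Let $F\subseteq\rho(S)$ consist of $\lambda_0$ and the poles of the rational functions involved. Add to the selected functions small multiples of $[(\cdot-\lambda)^{-1},1]$ and $[1,(\cdot-\lambda)^{-1}]$ for $\lambda\in F$. We obtain $\phi_1,\ldots,\phi_k\in\ee_0$. By partial fractions, they generate the algebra of regular functions on the smooth affine variety $(\sph\setminus F)^2$. Hence $\varPhi=(\phi_1,\ldots,\phi_k)$ is an isomorphism of this variety onto a closed subvariety $Z$ of $\cbb^k$. The open set $\varPi=\varPhi^{-1}(\mathbb D^k)$ satisfies $X\subseteq\varPi\subseteq W$.

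By Lemma \ref{power}, $\|\phi^\alpha\cdot Y\|\Le C\theta^{|\alpha|}\|Y\|$ for some $\theta<1$ and all $Y\in\pp$. For $G\in\oo(\mathbb D^k)$ with Taylor coefficients $G_\alpha$, set
\begin{align*}
\varLambda_Y(G)=\sum_\alpha G_\alpha\,\phi^\alpha\cdot Y .
\end{align*}
Then $\|\varLambda_Y(G)\|\Le\nu(G)\|Y\|$, where $\nu$ is a continuous seminorm on $\oo(\mathbb D^k)$ independent of $Y$. Moreover, $\varLambda_Y(QG)=(Q\circ\varPhi)\cdot\varLambda_Y(G)$ for each polynomial $Q$. By Cartan's theorem, $\varLambda_Y$ descends to a linear map on $\oo(\varPi)$. By the open mapping theorem, $\|\varLambda_Y(\beta)\|\Le C_W\|Y\|\sup_\varPi|\beta|$.

Let $b\in\bb$ be holomorphic on $\varPi$. Write $b_1b=b_2$, where $b_1,b_2$ are polynomials in $[u,1]$ and $[1,u]$, and $b_1$ is invertible in $\bb$. Then $b_1\cdot\varLambda_Y(b)=b_2\cdot Y$, so $\varLambda_Y(b)=b\cdot Y$. This proves \eqref{est} for members of $\bb$, for every $W$. In particular, the limit in the statement exists and is independent of the approximating sequence.

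Finally, if $\beta\in\oo(W)$, then $\beta=G\circ\varPhi$ on $\varPi$ for some $G\in\oo(\mathbb D^k)$. The Taylor polynomials of $G$ give $b_n\in\bb$ such that $b_n\to\beta$ locally uniformly on $\varPi$ and $b_n\cdot Y\to\varLambda_Y(\beta)$. Both the approximation property and \eqref{est} follow.
\end{proof}

Passing to the limit, we get for $\beta\in\oo(X)$, $b\in\bb$ and $a\in\sti$ the rules
\begin{align}\label{rules}
(b\beta)\cdot I=b\cdot(\beta\cdot I),\qquad(\beta a)\cdot I=\beta\cdot(a\cdot I),\qquad\beta^*\cdot I=(\beta\cdot I)^* .
\end{align}

\section{OPERATORS WITH NARROW SPECTRA}

In Sections \ref{peak}--\ref{infty} we keep the setting of Section \ref{calc} and assume in addition that $\sigma(S)$ is narrow. We abbreviate $\ell_{\sigma(S)}$ to $\ell$.

\subsection{Peak functions}\label{peak}
The construction rests on the following inequality.

\begin{lem}\label{tri}
Suppose $0$ is an interior point of the triangle with vertices $\omega_1,\omega_2,\omega_3\in\tbb$. Put $c=\bar\omega_1+\bar\omega_2+\bar\omega_3$ and
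\begin{align*}
f(z)=\frac{1-cz}{(1-\bar\omega_1z)(1-\bar\omega_2z)(1-\bar\omega_3z)} .
\end{align*}
Then $|c|<1$. The function $(1-|z|^2)^2|f(z)|^2$ is at most $1$ on $\sph\setminus\{\omega_1,\omega_2,\omega_3\}$. It equals $1$ only at $0$, where its Hessian is negative definite. Moreover,
\begin{align}\label{lower}
|f(z)|\Ge(1+|z|^2)^{-1},\qquad|z|<1 .
\end{align}
\end{lem}
\begin{proof}
The triangle is acute, so it contains its orthocentre $\bar c$ in its interior. Thus $|c|<1$. With $\gamma=\bar\omega_1\bar\omega_2\bar\omega_3$, the denominator of $f$ is $1-cz+\gamma\bar cz^2-\gamma z^3$. Hence
\begin{align*}
\frac1{f(z)}=1-z^2B(z),\qquad B(z)=\gamma\,\frac{z-\bar c}{1-cz}.
\end{align*}
Since $B$ is a Blaschke factor, we get \eqref{lower}. We also get $|1-z^2B(z)|>1-|z|^2$ for $0<|z|<1$, and $|1-z^2B(z)|>|z|^2-1$ for $1<|z|<\infty$. The value of the function in question at $\infty$ is $|c|^2$. Near $0$ we have $(1-|z|^2)|f(z)|\Le1-(1-|B(z)|)|z|^2$, which gives the claim about the Hessian.
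\end{proof}

Say that $\zeta\in\sph$ is {\em $r$-surrounded} if there are $\lambda_1,\lambda_2,\lambda_3\in\rho(S)\cap r\tbb$ and a M\"obius map $m$ such that $m(r\tbb)=\tbb$, $m(\zeta)=0$, and $0$ is interior to the triangle with vertices $m(\lambda_j)$. The same $\lambda_j$ serve for all $\zeta'$ near $\zeta$, with $m$ replaced by
\begin{align}\label{family}
\big(m-m(\zeta')\big)\big/\big(1-\overline{m(\zeta')}\,m\big).
\end{align}
So the $r$-surrounded points form an open set. If $0$ is $r$-surrounded, then so is $\infty$ (replace $z/r$ by $r/z$).

\begin{lem}\label{sur}
If $2\pi|\zeta|<\pi r-\ell(r)$, then $\zeta$ is $r$-surrounded.
\end{lem}
\begin{proof}
Let $m(z)=r(z-\zeta)/(r^2-\bar\zeta z)$. On $r\tbb$ we have $r|m'|\Le(r+|\zeta|)/(r-|\zeta|)$. So the preimage of a closed semicircle has length at least $\pi r-2\pi|\zeta|>\ell(r)$. Therefore the relatively open set $O=m(\rho(S)\cap r\tbb)$ meets every closed semicircle of $\tbb$, and hence its convex hull contains $0$. By Carath\'eodory's theorem, $0$ is interior to a triangle with vertices in $O$ or lies on a diameter with ends in $O$. In the latter case, replace one end by two points of $O$ close to it, one on each side.
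\end{proof}

Let $\zeta$ be $r$-surrounded, and let $f$ be the function of Lemma \ref{tri} for the points $\omega_j=m(\lambda_j)$. Define
\begin{align*}
p_r(t)=(1-t/r^2)^2,\qquad f_\zeta=r\,m'\,(f\circ m),\qquad a_\zeta=\tilde p_r\,[f_\zeta].
\end{align*}
The differential $f(z)\D z$ on $\sph$ has three simple poles $\omega_j$ and one zero $1/c$. The differential $f_\zeta(z)\D z$ is a multiple of its pull-back under $m$. Hence
\begin{align}\label{form}
f_\zeta=L/q,\qquad q(z)=(z-\lambda_1)(z-\lambda_2)(z-\lambda_3),\qquad\deg L\Le1,
\end{align}
and if $|\zeta|<r$, then the polynomial $L$ has no zero in $|z|\Le r$. In particular, $f_\zeta\in u^2\rr$ and $a_\zeta\in\sti$. The identity $\big|1-|m(z)|^2\big|=r|m'(z)|\,\big|1-|z|^2/r^2\big|$ gives
\begin{align*}
a_\zeta(z,z)=(1-|m(z)|^2)^2\,|f(m(z))|^2 .
\end{align*}
Thus $z\mapsto a_\zeta(z,z)$ has maximum $1$, attained only at $\zeta$, and this maximum is nondegenerate. By \eqref{family}, $a_\zeta$ can be chosen locally so that its poles are fixed and its coefficients are smooth in $\zeta$.

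Fix $r_0$ with $\ell(r_0)<\pi r_0$. By Lemma \ref{sur}, $0$ is $r_0$-surrounded, and hence so is $\infty$. Choose $r_*>\max\{r_0,1\}$ such that every $\zeta$ with $r_*\Le|\zeta|\Le\infty$ is $r_0$-surrounded.

\begin{pro}\label{hull}
The set $X$ is the disjoint union of the compact sets $\varDelta$,
\begin{align*}
X_1=\{(\infty,w)\in X\colon|w|<r_*\}\quad\text{and}\quad X_2=\{(z,\infty)\in X\colon|z|<r_*\}.
\end{align*}
Each of the functions $a_\zeta$ satisfies $|a_\zeta|<1$ on $X_1\cup X_2$.
\end{pro}
\begin{proof}
Let $\zeta\neq\omega$ be $r$-surrounded points on the same side of $r\tbb$. The function $\phi=\tilde p_r[f_\zeta,f_\omega]$ belongs to $\ee$, and
\begin{align*}
|\phi(\zeta,\omega)|=\frac{|r^2-\zeta\bar\omega|^2}{(r^2-|\zeta|^2)(r^2-|\omega|^2)}
=1+\frac{r^2|\zeta-\omega|^2}{(r^2-|\zeta|^2)(r^2-|\omega|^2)}>1
\end{align*}
(take the limit if one of the points is $\infty$). So $(\zeta,\omega)\notin X$. By \eqref{narrow} and Lemma \ref{sur}, this applies to any two distinct finite points, with a suitable $r$. It also applies to any two distinct points of modulus at least $r_*$. This proves the first assertion.

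Now let $(z,w)\in X$ with $z\neq w$. By symmetry we may assume that $z\neq\zeta$. Take $h\in\rr$ with $h(z)=1$ and $h(\zeta)=0$. By Dini's theorem, $\|a_\zeta^n[h]\|_\varDelta\to0$. So $\tilde p_r^{\,n}[2hf_\zeta^n,f_\zeta^n]\in\ee$ for large $n$. Evaluating at $(z,w)$ gives $2|a_\zeta(z,w)|^n\Le1$.
\end{proof}

Let $e_0,e_1,e_2\in\oo(X)$ be the germs equal to $1$ near $\varDelta$, $X_1$, $X_2$ respectively, and to $0$ near the rest of $X$. Then $e_0+e_1+e_2=1$ and $e_2=e_1^*$.

\subsection{Positivity on the diagonal}\label{diag}
In this subsection we use the holomorphic coordinates $x=(x_1,x_2)$ given by
\begin{align*}
x_1+\I x_2=u(z),\qquad x_1-\I x_2=\overline{u(w)} .
\end{align*}
They identify $(\sph\setminus\{\lambda_0\})^2$ with $\cbb^2$ and its diagonal with $\rbb^2$. So $\varDelta$ is a compact subset of $\rbb^2$. We write $a_y$ for $a_\zeta$ when $y\in\rbb^2$ corresponds to $(\zeta,\zeta)$, and we put $(\xi|x)=\xi_1x_1+\xi_2x_2$.

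\begin{lem}\label{gauss}
There are a bounded open set $U\subseteq\rbb^2$ containing $\varDelta$ and functions $A_n\in\sti$ such that $A_n\to\E^{-|x|^2}$ in the $C^2$-norm on $U$, and $A_n\to0$ uniformly on $X_1\cup X_2$.
\end{lem}
\begin{proof}
Every point of $\sph$ is $r$-surrounded for some $r$. So $\varDelta$ is covered by the interiors of finitely many closed discs $D_i\subseteq\rbb^2$, each of which carries a smooth family $\{a_{i,y}\}_{y\in D_i}$ of peak functions with fixed poles. Choose $U\supseteq\varDelta$ whose closure avoids these poles and lies in the union of the interiors. Choose smooth $\chi_i\Ge0$, supported in the interior of $D_i$, with $\sum_i\chi_i=\E^{-|x|^2}$ on $U$.

The maxima are nondegenerate. Hence there are $\delta,c>0$ such that
\begin{align*}
a_{i,y}(x)=\exp\big(-(H_i(x,y)(x-y)\,|\,x-y)\big),\qquad y\in D_i,\ |x-y|\Le2\delta,
\end{align*}
where $H_i$ is a smooth symmetric matrix function and $H_i\Ge c$. Put
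\begin{align*}
\kappa_i(y)=\int_{\rbb^2}\E^{-(H_i(y,y)\eta|\eta)}\D\eta,\qquad
A_{i,n}=n\int_{D_i}a_{i,y}^n\,\frac{\chi_i(y)}{\kappa_i(y)}\D y .
\end{align*}
Split the integral defining $A_{i,n}(x)$ by means of $\vartheta(y-x)$, where $\vartheta$ is a smooth function supported in $|\eta|<2\delta$ and equal to $1$ for $|\eta|\Le\delta$. The values $a_{i,y}(x)$ with $x\in\bar U$, $y\in D_i$ and $|x-y|\Ge\delta$ have supremum less than $1$. So the part containing $1-\vartheta$ tends to $0$ in $C^2$. In the other part substitute $y=x+\eta/\sqrt n$. The new integrand and its derivatives in $x$ of order at most two are dominated by $C(1+|\eta|^4)\E^{-c|\eta|^2}$, and for fixed $\eta$ they converge uniformly in $x$. Hence $A_{i,n}\to\chi_i$ in the $C^2$-norm on $U$.

By Proposition \ref{hull} and compactness, $A_{i,n}\to0$ uniformly on $X_1\cup X_2$. For fixed $n$, the integrand of $A_{i,n}$ is continuous, with values in $\sti$ and in a finite-dimensional subspace of $\bb$. So we can take for $A_n$ a sufficiently fine Riemann sum of $\sum_iA_{i,n}$.
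\end{proof}

Convergence on $\rbb^2$ is too weak for \eqref{est} to apply. In the next proof we fix a single function from Lemma \ref{gauss} and use its powers to obtain convergence in a complex neighbourhood.

\begin{pro}\label{pos}
If $g\in\bb$, $g=g^*$ and $g\Ge0$ on $\varDelta$, then $(ge_0)\cdot I\Ge0$.
\end{pro}
\begin{proof}
We may assume that $g>0$ on $\varDelta$. Fix a smooth function $\chi$ with compact support in $U$ which equals $1$ near $\varDelta$. Let $\varXi\subseteq\rbb^2$ be the closed disc about $0$ of radius $2+2\max_\varDelta|x|$. By Lemma \ref{gauss}, there is $A\in\sti$, positive on $U$, with the following two properties. First, the function
\begin{align*}
\psi(x)=|x|^2-\chi(x)\big(\log A(x)+|x|^2\big),\qquad x\in\rbb^2,
\end{align*}
satisfies $\psi(0)\Le1$, $|\nabla\psi(x)-2x|\Le1$ and $\psi''\Ge1$. Second,
\begin{align}\label{small}
\big|A(x)\,\E^{(\xi|x)+1}\big|\Le\tfrac12\quad\text{for $\xi\in\varXi$ and $x$ in a neighbourhood of $X_1\cup X_2$.}
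\end{align}

The map $\nabla\psi$ is a diffeomorphism of $\rbb^2$ which sends $\varDelta$ into the interior of $\varXi$. Let $\hat\psi(\xi)=\max_{x\in\rbb^2}((\xi|x)-\psi(x))$ be the Legendre transform of $\psi$. Then $\hat\psi\Ge-1$ and $\nabla\hat\psi=(\nabla\psi)^{-1}$. Near $\varDelta$ we have $\psi=-\log A$. So $\psi$ is real-analytic near $\varDelta$, and $\hat\psi$ is real-analytic near $\nabla\psi(\varDelta)$; we use the same letters for their holomorphic extensions. On $\rbb^2\times\rbb^2$, the function
\begin{align*}
\varTheta(x,\xi)=\psi(x)+\hat\psi(\xi)-(\xi|x)
\end{align*}
is nonnegative and vanishes only for $\xi=\nabla\psi(x)$.

Define a bounded function $\gamma\Ge0$ on $\varXi$ by
\begin{align*}
\gamma(\nabla\psi(x))=\frac{g(x)}{2\pi\sqrt{\det\psi''(x)}}
\end{align*}
for $x$ in a small neighbourhood of $\varDelta$ in $\rbb^2$, and by $\gamma=0$ elsewhere. It is real-analytic near $\nabla\psi(\varDelta)$. The functions
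\begin{align*}
J_n(x)=n\int_\varXi A(x)^n\,\E^{n(\xi|x)-n\hat\psi(\xi)}\,\gamma(\xi)\D\xi
\end{align*}
are holomorphic in a fixed neighbourhood of $X$. With $T_\xi=\exp(n(\xi_1-\I\xi_2)R/2)$, Proposition \ref{oka} gives
\begin{align*}
J_n\cdot I=n\int_\varXi T_\xi^*\,(A^n\cdot I)\,T_\xi\;\E^{-n\hat\psi(\xi)}\,\gamma(\xi)\D\xi\Ge0 .
\end{align*}
By \eqref{small}, $J_n\to0$ uniformly near $X_1\cup X_2$. In view of \eqref{est}, it remains to show that $J_n\to g$ uniformly in a complex neighbourhood of each point $x^0\in\varDelta$.

Put $\xi^0=\nabla\psi(x^0)$, and $\xi_x=\nabla\psi(x)$ for complex $x$ near $x^0$. By analytic continuation from real $x$, the function $\varTheta(x,\cdot)$ and its gradient vanish at $\xi_x$, and its Hessian there is $\psi''(x)^{-1}$. Hence there are $\delta,c>0$ and a complex neighbourhood $N$ of $x^0$ such that $\hat\psi$ and $\gamma$ extend holomorphically to $|\xi-\xi^0|<2\delta$, the real points of this ball lie in $\varXi$, and
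\begin{align}\label{quad}
\re\varTheta(x,\xi_x+\eta)\Ge c|\eta|^2,\qquad x\in N,\ \eta\in\rbb^2,\ |\eta|\Le\delta .
\end{align}
The function $\varTheta(x^0,\cdot)$ has a positive minimum on $\{\xi\in\varXi\colon|\xi-\xi^0|\Ge\delta\}$. After shrinking $N$, we therefore have $\re\varTheta(x,\xi)\Ge c'>0$ for $x\in N$ and for $\xi$ in this set or in the cylinder
\begin{align*}
\{\xi^0+\eta+t(\xi_x-\xi^0)\colon\eta\in\rbb^2,\ |\eta|=\delta,\ 0\Le t\Le1\}.
\end{align*}
A holomorphic $2$-form in $\cbb^2$ is closed. By the Stokes theorem, we may translate the disc $|\xi-\xi^0|\Le\delta$ by $\xi_x-\xi^0$ at the cost of an integral over the cylinder. Thus, uniformly on $N$,
\begin{align*}
J_n(x)=n\int_{|\eta|\Le\delta}\E^{-n\varTheta(x,\xi_x+\eta)}\,\gamma(\xi_x+\eta)\D\eta+O(n\E^{-c'n}).
\end{align*}
Replace $\eta$ by $\eta/\sqrt n$ and use \eqref{quad} for domination. The right-hand side then converges, locally uniformly on $N$, to
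\begin{align*}
\gamma(\xi_x)\int_{\rbb^2}\E^{-(\psi''(x)^{-1}\eta|\eta)/2}\D\eta=2\pi\sqrt{\det\psi''(x)}\;\gamma(\xi_x)=g(x).
\end{align*}
This completes the proof.
\end{proof}

\subsection{The pieces at infinity}\label{infty}
The constant in Lemma \ref{power} depends on the functions involved, and so on the size of the resolvent at their poles. Proposition \ref{pos} removes this dependence.

\begin{lem}\label{unif}
For every open set $W\supseteq X$ there is a constant $C'_W$ such that
\begin{align*}
\|(\beta\phi)\cdot I\|\Le C'_W\sup_W|\beta|,\qquad\beta\in\oo(W),\ \phi\in\ee .
\end{align*}
\end{lem}
\begin{proof}
Take $\lambda\in\rho(S)$ with $|\lambda|>5r_*$. Put $h(z)=(z+\lambda)/(z-\lambda)$ and $v=1+[h]$. Since $|v(\infty,w)|=2|w|/|w-\lambda|$, we have $|v|<\frac12$ near $X_1\cup X_2$.

Let $a\in\sti$ and $Y=a\cdot I\in\pp$. By \eqref{rules} and Proposition \ref{pos},
\begin{align*}
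0\Le Y\Le v^n\cdot Y\Le\|v\|_\varDelta^n\,\|a\|_\varDelta\,(e_0\cdot I)+\big(v^n(1-e_0)\big)\cdot Y .
\end{align*}
By \eqref{est}, the last term has norm at most $C2^{-n}\|Y\|$, with $C$ independent of $a$ and $n$. Fixing $n$ with $C2^{-n}\Le\frac12$, we get a constant $C_0$ such that
\begin{align*}
\|a\cdot I\|\Le C_0\|a\|_\varDelta,\qquad a\in\sti .
\end{align*}
So $\|(\beta a)\cdot I\|\Le C_WC_0\|a\|_\varDelta\sup_W|\beta|$, by \eqref{rules} and \eqref{est}. Finally, a function $\phi=\tilde p\,[f,g]\in\ee$ equals $\frac14\sum_{k=0}^3\I^k\tilde p\,[f+\I^kg]$, and $\|\tilde p\,[f+\I^kg]\|_\varDelta\Le4$.
\end{proof}

\begin{pro}\label{liou}
$e_1\cdot I=0$.
\end{pro}
\begin{proof}
For a germ $\beta$ near $X_1$, write $\|\beta\|_1=\|(\beta e_1)\cdot I\|$. For $\tau\Ge2r_*$, let
\begin{align*}
V_\tau=\{(z,w)\colon\tau<|z|\Le\infty,\ |w|<r_*\}.
\end{align*}
This is a neighbourhood of $X_1$ whose closure misses $\varDelta\cup X_2$. Lemma \ref{unif}, applied with $W=\sph^2\setminus\partial V_\tau$, gives
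\begin{align}\label{loc}
\|\beta\phi\|_1\Le C_\tau\sup_{V_\tau}|\beta|,\qquad\beta\in\oo(V_\tau),\ \phi\in\ee .
\end{align}
We write $V$ and $C$ for $V_\tau$ and $C_\tau$ when $\tau=2r_*$. Since $\|z^{-k}\|_1\Le C_\tau\tau^{-k}$ for every $\tau$, the $\ogr$-valued function
\begin{align*}
E(\zeta)=\frac{e_1}{z^3(z-\zeta)}\cdot I=\sum_{k=0}^\infty\zeta^k\,(z^{-k-4}e_1)\cdot I
\end{align*}
is entire. We claim that
\begin{align}\label{growth}
\|E(\zeta)\|\Le48C|\zeta|^2,\qquad|\zeta|\Ge3r_* .
\end{align}

Fix such a $\zeta$. By \eqref{narrow} and Lemma \ref{sur}, there are arbitrarily large $r\Ge2|\zeta|$ for which both $\zeta$ and $0$ are $r$-surrounded. For these $r$, consider $\phi=\tilde p_r[f_\zeta,f_0]\in\ee$. By \eqref{lower}, for $|w|<r_*$,
\begin{align*}
|\phi(\zeta,w)|\Ge\frac{(1-|\zeta|r_*/r^2)^2}{(1-|\zeta|^2/r^2)(1+r_*^2/r^2)}
=1+\frac{|\zeta|^2-2|\zeta|r_*-r_*^2}{r^2}+O(r^{-4}).
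\end{align*}
This is at least $1+r^{-2}$ when $r$ is large. Put $\varphi(z,w)=\phi(z,w)/\phi(\zeta,w)$. As $\phi^n\in\ee$, inequality \eqref{loc} yields
\begin{align}\label{geom}
\|\varphi^n\beta\|_1\Le C_\tau(1+r^{-2})^{-n}\sup_{V_\tau}|\beta|,\qquad\beta\in\oo(V_\tau),\ n\Ge0 .
\end{align}

By \eqref{form}, $\varphi=P/Q$, where
\begin{align*}
P(z,w)=\frac{(r^2-z\bar w)^2L(z)}{(r^2-\zeta\bar w)^2L(\zeta)},\qquad Q(z)=\frac{q(z)}{q(\zeta)} .
\end{align*}
As polynomials in $z$, both have degree at most $3$, equal $1$ at $\zeta$ and have no zeros in $|z|<r$. So each is a product of three factors $1+t(z-\zeta)$ with $|t|\Le2/r$. Hence $Q-P=(z-\zeta)G$, where
\begin{align*}
G=d_0+d_1(z-\zeta)+d_2(z-\zeta)^2,\qquad|d_1|\Le24r^{-2},\quad|d_2|\Le16r^{-3},
\end{align*}
and the $d_j$ are holomorphic functions of $\bar w$. The function $(1-|z|^2/r^2)^2|f_\zeta(z)|^2$ has a maximum at $\zeta$, so $f_\zeta'(\zeta)/f_\zeta(\zeta)=2\bar\zeta/(r^2-|\zeta|^2)$. Therefore
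\begin{align*}
|d_0|=|\partial_z\varphi(\zeta,w)|=\Big|\frac{2\bar\zeta}{r^2-|\zeta|^2}-\frac{2\bar w}{r^2-\zeta\bar w}\Big|\Le8|\zeta|r^{-2}.
\end{align*}
On $V$ we have $|z-\zeta|\Le|z||\zeta|$, and so $\sup_V|G/z^3|\Le48|\zeta|^2r^{-2}$.

Summing a geometric progression, we get the identity of germs near $X_1$
\begin{align*}
\frac{P}{z^3(z-\zeta)}=\sum_{n=1}^k\varphi^n\frac{G}{z^3}+\varphi^k\frac{P}{z^3(z-\zeta)} .
\end{align*}
By \eqref{geom} with $\tau>|\zeta|$, the last term tends to $0$ in $\|\cdot\|_1$ as $k\to\infty$. Since $\sum_{n\Ge1}(1+r^{-2})^{-n}=r^2$, inequality \eqref{geom} with $\tau=2r_*$ now gives
\begin{align*}
\Big\|\frac{P}{z^3(z-\zeta)}\Big\|_1\Le48C|\zeta|^2 .
\end{align*}
Let $r\to\infty$ with $\zeta$ fixed. Then $(P-1)/z^3\to0$ uniformly on $V$, so by \eqref{loc} with $\tau>|\zeta|$ the left-hand side tends to $\|E(\zeta)\|$. This proves \eqref{growth}.

By Liouville's theorem, $E$ is a polynomial of degree at most $2$. In particular, $(z^{-7}e_1)\cdot I=0$. Acting on this equality by $[z^7u^7,1]\in\bb$, we obtain $(e_1\cdot I)R^7=0$. The range of $R^7$ contains $\dzn{S}$, which is dense. Hence $e_1\cdot I=0$.
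\end{proof}

\subsection{The main theorem}
We can now prove part (a) of the theorem stated in the Introduction.

\begin{thm}\label{main}
A closed operator $S$ with narrow spectrum is subnormal if and only if it generates Stieltjes moment sequences.
\end{thm}
\begin{proof}
Note that $\rho(S)\neq\varnothing$. If $S$ is subnormal, then $\dzn{S}$ is dense by Lemma \ref{elem}(i), and the spectral measure of a normal extension supplies the representing measures.

Suppose that $S$ generates Stieltjes moment sequences. By Proposition \ref{liou} and \eqref{rules}, $e_1\cdot I=e_2\cdot I=0$, and so $e_0\cdot I=I$. Let $p(t)=\sum_nc_nt^n$ be a polynomial which is nonnegative on $\rbb_+$. Proposition \ref{pos}, applied to $g=p([u])$, gives
\begin{align*}
\sum_nc_nR^{*n}R^n=g\cdot I=(ge_0)\cdot I\Ge0 .
\end{align*}
By the Stieltjes theorem, the bounded injective operator $R$ generates Stieltjes moment sequences. It is subnormal by Lambert's theorem, and Lemma \ref{elem}(ii) completes the proof.
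\end{proof}

Together with Lemma \ref{elem}(iii), this restricts the spectra of all possible counterexamples.

\begin{cor}\label{arcs}
Let $S$ be a closed non-subnormal operator which generates Stieltjes moment sequences. Then $0\in\sigma(S)$, and there is $c$ such that $\ell_{\sigma(S)}(r)\Ge\pi r-c$ for all $r>0$. In particular, $\sigma(S)$ has nonempty interior.
\end{cor}
\begin{proof}
Only the last claim needs comment. Suppose $\rho(S)$ is dense. Then, for each open sector of opening $\pi/4$ with vertex $0$, the moduli of the points of $\rho(S)$ in it form a dense open subset of $(0,\infty)$. So there are arbitrarily large circles which meet $\rho(S)$ in each of eight disjoint such sectors. On these circles $\ell_{\sigma(S)}(r)\Le\pi r/2$, a contradiction.
\end{proof}

\section{SHARPNESS AND APPLICATIONS}\label{appl}

\subsection{A counterexample over a half-plane}
The examples in \cite{JJS,BJJS3,BJJS4} are built from specially chosen solutions of indeterminate moment problems. The one below comes from a change of norm of rank two in a Hardy space. As in the noninjective example of \cite{BJJS4}, hyponormality fails at a vector in the kernel.

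\begin{exa}\label{ex}
Fix $c>0$. Let $H^2$ be the Hardy space of the half-plane $\re z>c$, with the norm
\begin{align*}
\|f\|^2=\frac1{\pi c}\int_\rbb|f(c+\I y)|^2\D y .
\end{align*}
The Poisson formula gives $|f(2c)|\Le\|f\|$. Hence
\begin{align*}
\|(f,\alpha)\|^2=\|f\|^2+|\alpha|^2+\re\big(f(2c)\bar\alpha\big)
\end{align*}
defines a Hilbert space norm on $\hh=H^2\times\cbb$, equivalent to the usual one. Put
\begin{align*}
S_c(f,\alpha)=(zf,0),\qquad\dz{S_c}=\{(f,\alpha)\in\hh\colon zf\in H^2\}.
\end{align*}
The operator $-S_c$ generates the bounded $C_0$-semigroup $(f,\alpha)\mapsto(\E^{-tz}f,\alpha)$. So $S_c$ is closed and $\dzn{S_c}$ is dense. Its spectrum is $\{0\}\cup\{\re z\Ge c\}$.

Take $x_j=(f_j,\alpha_j)\in\dzn{S_c}$ for $j=0,\ldots,n$, and set
\begin{align*}
F(z)=\sum_{j=0}^n\big(z(2c-z)\big)^jf_j(z).
\end{align*}
Then $F\in H^2$ and $F(2c)=f_0(2c)$. On the line $\re z=c$ we have $z(2c-z)=|z|^2$. Therefore
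\begin{align}\label{embry}
\sum_{i,j=0}^n\is{S_c^{i+j}x_i}{S_c^{i+j}x_j}=\|(F,\alpha_0)\|^2\Ge0 .
\end{align}
Let the $x_j$ be scalar multiples of one vector $x$, and then of $S_cx$. The Stieltjes theorem shows that $S_c$ generates Stieltjes moment sequences.

The kernel of a hyponormal operator is orthogonal to its range. Here $(0,1)$ lies in the kernel, whereas $\is{S_c(f,0)}{(0,1)}=cf(2c)\neq0$ for $f(z)=z^{-2}$. So $S_c$ is not hyponormal.
\end{exa}

\begin{thm}\label{sharp}
If a closed set $K\subseteq\cbb$ contains $0$ and a half-plane, then $K$ is the spectrum of a closed non-hyponormal operator which generates Stieltjes moment sequences.
\end{thm}
\begin{proof}
There are $\omega\in\tbb$ and $c>0$ with $\sigma(\omega S_c)\subseteq K$. Take the orthogonal sum of $\omega S_c$ and a normal operator with spectrum $K$.
\end{proof}

Inequality \eqref{embry} is the positivity condition of Embry \cite{Emb}. So Corollaries \ref{exact} and \ref{class} below remain true if the moment condition is strengthened to Embry's condition on a dense $\dzn{S}$.

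\subsection{Where Lambert's theorem holds}
We first show that \eqref{narrow} cannot be relaxed.

\begin{cor}\label{exact}
For a function $\theta\colon(0,\infty)\to\rbb_+$ the following are equivalent{\em :}
\begin{enumerate}
\item[(i)] every closed operator $S$ which generates Stieltjes moment sequences and satisfies $\ell_{\sigma(S)}(r)\Le\theta(r)$ for all large $r$ is subnormal,
\item[(ii)] every such operator is hyponormal,
\item[(iii)] $\liminf_{r\to\infty}(\theta(r)-\pi r)=-\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{main} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear. If (iii) fails, then $\theta(r)\Ge\pi r-2c$ for some $c>0$ and all large $r$. For $r>c$ we have $\ell_{\sigma(S_c)}(r)=\pi r-2r\arcsin(c/r)\Le\pi r-2c$. So Example \ref{ex} contradicts (ii).
\end{proof}

\begin{cor}\label{class}
Let $K\subseteq\cbb$ be a closed set which is convex, or is a cone with vertex $0$, or lies in a half-plane. Then the following are equivalent{\em :}
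\begin{enumerate}
\item[(i)] every closed operator with spectrum in $K$ which generates Stieltjes moment sequences is subnormal,
\item[(ii)] $0\notin K$, or $K$ contains no half-plane.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{sharp}, (i) implies (ii). For the converse, Lemma \ref{elem}(iii) and Theorem \ref{main} reduce the matter to showing that $K$ is narrow if it contains no half-plane. For a cone this follows from $\ell_K(r)=r\ell_K(1)$ and $\ell_K(1)<\pi$. A closed convex set other than $\cbb$ lies in a half-plane. So, after a rotation, we may assume that $K\subseteq\{\re z\Ge-d\}$ with $d\Ge0$.

There are $\lambda_n\notin K$ with $\re\lambda_n\to\infty$. Put $r_n=|\lambda_n|$. For large $n$, the arc $r_n\tbb\cap\{\re z\Ge-d\}$ has length at most $\pi r_n+\pi d$. The point $\lambda_n$ cuts it into two arcs, each of length at least $\re\lambda_n$. Hence $\ell_K(r_n)-\pi r_n\Le\pi d-\re\lambda_n\to-\infty$.
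\end{proof}

The spectrum of the generator of a $C_0$-semigroup lies in a left half-plane, so Corollary \ref{class} contains the statement on generators made in the Introduction. For closed sets which contain $0$, are not narrow and contain no half-plane, we do not determine when (i) holds.

\begin{rem}\label{noqa}
A narrow spectrum does not provide quasi-analytic vectors. Let $S$ be the operator of multiplication by $g(z)=z+\sqrt z$ in the Hardy space of the half-plane $\re z>0$. It is closed and subnormal, and $\sigma(S)$ is the closure of the range of $g$. Since $\re g(z)\Ge\sqrt{|z|/2}$, this set lies in a half-plane and contains none. So it is narrow.

Suppose $f\in\dzn{S}$ and $\sum_n\|S^nf\|^{-1/n}=\infty$. As $|g(z)|\Ge|z|$, the log-convex sequence $M_n=\|z^nf\|$ satisfies $\sum_nM_n^{-1/n}=\infty$. Now $f$ is the Laplace transform of a function $h$ on $\rbb$ which vanishes on $(-\infty,0)$, and $\|h^{(n)}\|_{L^2(\rbb)}$ is a fixed multiple of $M_n$. The Denjoy--Carleman theorem, applied to the convolutions of $h$ with test functions, gives $h=0$. Thus $f=0$.
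\end{rem}

\subsection{Composition operators and weighted shifts}
We close by returning to the operators of \cite{JJS}. Let $\phi$ be a nonsingular transformation of a $\sigma$-finite measure space $(\varOmega,\mu)$. Let $C_\phi f=f\circ\phi$ be the composition operator in $L^2(\mu)$ with its maximal domain; it is closed. Denote by $h_n$ the Radon--Nikodym derivative of $\mu\circ(\phi^n)^{-1}$ with respect to $\mu$. For bounded $C_\phi$, the equivalence below is due to Lambert \cite{Lam2}. Without a restriction on the spectrum it is false \cite[Theorem 4.3.3]{JJS}.

\begin{thm}
If $\sigma(C_\phi)$ is narrow, then $C_\phi$ is subnormal if and only if $\{h_n(t)\}_{n=0}^\infty$ is a Stieltjes moment sequence for almost every $t\in\varOmega$.
\end{thm}
\begin{proof}
The space $\dzn{C_\phi}$ consists of those $f$ for which all the integrals $\int|f|^2h_n\D\mu$ are finite, and these integrals equal $\|C_\phi^nf\|^2$.

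Suppose the sequences $\{h_n(t)\}$ are almost everywhere Stieltjes moment sequences. Then $h_1$ is finite almost everywhere, so $C_\phi$ is densely defined and $\dzn{C_\phi}$ is dense by Lemma \ref{elem}(i). Integrating the Hankel matrices against $|f|^2\D\mu$, we see that $C_\phi$ generates Stieltjes moment sequences. Now apply Theorem \ref{main}.

Conversely, let $C_\phi$ be subnormal. Then $\dzn{C_\phi}$ is dense, so all $h_n$ are finite almost everywhere. This space is invariant under multiplication by characteristic functions. It follows that $\sum_{i,j}\alpha_i\alpha_jh_{i+j+k}\Ge0$ almost everywhere, for $k=0,1$ and for every finite sequence $\{\alpha_i\}$ of rationals. The Stieltjes theorem completes the proof.
\end{proof}

Finally, let $S$ be a weighted shift on a directed tree in the sense of \cite[Section 3.1]{JJS}. Number the generations of the tree by consecutive integers and, for $\omega\in\tbb$, multiply the $k$th generation by $\omega^k$. This unitary operator conjugates $S$ to $\omega S$. Hence $\sigma(S)$ is invariant under rotations, and it is narrow exactly when $\rho(S)$ is unbounded. Theorem \ref{main} then gives the following.

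\begin{cor}
A weighted shift on a directed tree with unbounded resolvent set is subnormal if and only if it generates Stieltjes moment sequences. In particular, the spectrum of each operator constructed in \cite[Example 4.2.1]{JJS} contains the complement of a disc.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Ag} J. Agler, Hypercontractions and subnormality, {\em J. Operator Theory} {\bf 13} (1985), 203--217.

\bibitem{BJJS1} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Unbounded subnormal weighted shifts on directed trees, arXiv:1105.3641.

\bibitem{BJJS2} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Unbounded subnormal composition operators in $L^2$-spaces, {\em J. Funct. Anal.} {\bf 269} (2015), 2110--2164.

\bibitem{BJJS3} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Subnormality of unbounded composition operators over one-circuit directed graphs: exotic examples, {\em Adv. Math.} {\bf 310} (2017), 484--556.

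\bibitem{BJJS4} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Solutions to the ``moment property implies subnormality'' and injectivity problems for composition operators on one-circuit graphs, arXiv:2609.31173.

\bibitem{CD} D. W. Catlin, J. P. D'Angelo, A stabilization theorem for Hermitian forms and applications to holomorphic mappings, {\em Math. Res. Lett.} {\bf 3} (1996), 149--166.

\bibitem{Emb} M. R. Embry, A generalization of the Halmos--Bram criterion for subnormality, {\em Acta Sci. Math. (Szeged)} {\bf 35} (1973), 61--64.

\bibitem{Hor} L. H\"ormander, {\em An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{JJS} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, A non-hyponormal operator generating Stieltjes moment sequences, {\em J. Funct. Anal.} {\bf 262} (2012), 3946--3980.

\bibitem{Kri} J.-L. Krivine, Anneaux pr\'eordonn\'es, {\em J. Analyse Math.} {\bf 12} (1964), 307--326.

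\bibitem{Lam} A. Lambert, Subnormality and weighted shifts, {\em J. London Math. Soc.} (2) {\bf 14} (1976), 476--480.

\bibitem{Lam2} A. Lambert, Subnormal composition operators, {\em Proc. Amer. Math. Soc.} {\bf 103} (1988), 750--754.

\bibitem{Mar} M. Marshall, {\em Positive polynomials and sums of squares}, Math. Surveys Monogr. 146, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{PS} M. Putinar, C. Scheiderer, Quillen property of real algebraic varieties, arXiv:1304.0947.

\bibitem{Qui} D. G. Quillen, On the representation of hermitian forms as sums of squares, {\em Invent. Math.} {\bf 5} (1968), 237--242.

\bibitem{SS} J. Stochel, F. H. Szafraniec, On normal extensions of unbounded operators. II, {\em Acta Sci. Math. (Szeged)} {\bf 53} (1989), 153--177.

\end{thebibliography}
\end{document}
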